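\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfH}{{\sf H}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\FK}{{\rm FK}}
\newcommand{\ess}{\lambda_{\rm ess}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
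\newcommand{\fr}{\hfill$\blacksquare$}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Persistence of flat tori along convergent sequences of spaces with nonnegative Ricci curvature and unbounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that under nonnegative Ricci curvature, convergence of metric measure spaces controls topology even without any bound on dimension or diameter. Let a sequence of normalized $\RCD(0,\infty)$ spaces converge in the pointed measured Gromov sense, or merely concentrate, to a space with discrete spectrum and first Betti number at least $k$. Then all but finitely many of them admit an exactly affine map to a flat $k$-torus. For closed manifolds this map is a Riemannian submersion, and the universal cover splits off $\R^k$. We also show that no closed flat manifold is a limit of closed manifolds with positive Ricci curvature, whatever their dimensions.

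For a general limit, an affine map to the circle persists as soon as its eigenvalue is smaller than a universal multiple of the bottom of the essential spectrum. The cigar soliton shows that this threshold is optimal up to the constant.
\end{abstract}

\tableofcontents

\section{Introduction}

By Bochner's theorem \cite{Bochner}, harmonic $1$-forms on a closed manifold with $\Ric\ge0$ are parallel. The manifold therefore fibres over a flat torus whose dimension is the first Betti number $b_1$, and $b_1=0$ if $\Ric>0$; see also \cite{CG,Lich}. It is natural to ask whether this structure can be detected from a limit space. The known answers depend on the notion of convergence.

\begin{itemize}
\item Gromov--Hausdorff convergence controls every point, so that loops can be moved from one space to the other. For this reason the fundamental groups of a sequence of compact length spaces eventually surject onto that of a sufficiently regular compact limit \cite{Gromov,SW,MW}. With a bound on the dimension there is a detailed theory of the first Betti number; see \cite{Colding,MMP,Zamora,SZ,HHWZ}.

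\item When the dimension diverges, one has to allow sets of small measure to be neglected. Gigli, Mondino and Savar\'e \cite{GMS} developed the pointed measured Gromov (pmG) convergence for this purpose. They proved that the $\RCD(K,\infty)$ condition, the heat flow, the Cheeger energy and, under a further assumption, the eigenvalues pass to the limit. Results of this type hold also for Gromov's weaker notion of concentration \cite{FS,OY,GV} and for extended spaces \cite{SY,GSV}. All of them concern analytic information, and they carry it from the sequence to the limit.
\end{itemize}

In the second setting there is an evident reason not to expect topological conclusions. The neglected sets can have arbitrarily large diameter, and a loop which is essential in the limit can bound a disc inside them. This does happen: the circle is a pmG-limit of weighted discs with Ricci curvature at least $-1/n$ (Example~\ref{ex:negative}).

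Our purpose is to show that if the curvature is nonnegative, then the flat part of the limit is inherited by the approximating spaces, exactly and at every point. We use the following version of a parallel $1$-form with integer periods. A Lipschitz map $f:X\to S^1\subset\C$ is called \emph{affine of slope $L\ge0$} if
\[
f\in D(\Delta)\qquad\text{and}\qquad \Delta f=-L^2f .
\]
On a closed manifold with $\Ric\ge0$ this says that $f=\rme^{i\theta}$, with $\d\theta$ parallel and of norm $L$. We denote by $\ess(X)\in[0,+\infty]$ the bottom of the essential spectrum of $-\Delta$.

Let $X_n$ be $\RCD(0,\infty)$ spaces of unit mass which converge to a space $X$ of unit mass, either in the pmG sense or in concentration. We prove the following.
\begin{itemize}
\item[i)] There is a universal constant $c>0$ such that every affine map $X\to S^1$ with $L^2<c\,\ess(X)$ is a limit of affine maps $X_n\to S^1$, with converging slopes (Theorem~\ref{thm:main}).
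\item[ii)] If $X$ has discrete spectrum, for instance if it is bounded, then $b_1(X)\le\liminf_nb_1(X_n)$. For every integer $k\le b_1(X)$ and $n$ large, the heat flow of a flat $k$-torus is an exact factor of the heat flow of $X_n$ (Theorem~\ref{thm:betti}).
\item[iii)] A space with discrete spectrum and $b_1>0$ is not a limit of $\RCD(K_n,\infty)$ spaces with $K_n>0$. Thus $\RCD(0,\infty)$ is strictly larger than the closure of $\bigcup_{K>0}\RCD(K,\infty)$ (Corollary~\ref{cor:positive}).
\item[iv)] No closed flat manifold of positive dimension, including those with $b_1=0$, is a limit of closed manifolds with $\Ric\ge0$ and finite fundamental group (Theorem~\ref{thm:flat}).
\end{itemize}
Concerning the assumptions, we also show that
\begin{itemize}
\item[v)] statement i) can fail when $L^2=\ess(X)$, so that $c\le1$ (Example~\ref{ex:cigar}), and it fails if the curvature bound $0$ is replaced by $-1/n$ (Example~\ref{ex:negative}).
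\end{itemize}

Two questions are left open. We do not determine the best constant $c$; the examples suggest that it may be $1$. Moreover, the obstructions iii) and iv) concern exact curvature bounds. They do not decide whether every $\RCD(K,\infty)$ space is a limit of manifolds with $\Ric\ge K-o(1)$.

Here is an outline of the proof.

\smallskip
\noindent{\bf (A)} \underline{Small sets have large Dirichlet eigenvalue.} The essential spectrum of $X$ controls the decay of its measure at infinity. Only one scale of this decay can be transferred to $X_n$. Under nonnegative curvature, however, concentration at one scale gives a Faber--Krahn inequality for \emph{all} smaller sets. This is an instance of E.~Milman's principle that concentration implies isoperimetry \cite{Milman}. As in Ledoux's approach \cite{Ledoux}, we prove it with the heat flow.

\smallskip
\noindent{\bf (B)} \underline{Removal of the zero set.} The map $f$ is approximated by Lipschitz maps $u_n:X_n\to\C$, which may vanish on the neglected set. We deform them by the Eells--Sampson flow \cite{ES} into a flat cylinder, switching off the nonlinearity wherever the energy density $e$ is not small. Extending the target to a linear space recalls the method of Chen and Struwe \cite{CS}. The advantage of our truncation is the inequality
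\[
(\partial_t-\Delta)e\le C\,\mathbf 1_{\{e>1/16\}},
\]
which has no error term below the threshold. Consequently $(e-\beta)_+$, for $\beta\le1/32$, is a subsolution of a \emph{linear} equation. It is supported on a small set, so by (A) it decays to zero. The result is an $\eps$-regularity theorem which uses neither a Sobolev inequality nor a monotonicity formula, and therefore does not involve the dimension.

\smallskip
\noindent{\bf (C)} \underline{Identification of the limit.} Once the map has no zeros, the same flow makes it affine. The degrees along loops of $X$ are preserved during the deformation, and this identifies the limit with $f$.

\section{Notation and preliminary results}

\subsection{$\RCD(0,\infty)$ spaces and their heat flow}

Throughout the paper, a \emph{space} is a triple $(X,\sfd,\mm)$, where $(X,\sfd)$ is complete and separable and $\mm$ is a Borel probability measure with full support. We refer to \cite{AGS,GMS} for the $\RCD(K,\infty)$ condition, the Sobolev space $W^{1,2}$, the Laplacian $\Delta$ and the heat semigroup $\sfH_t$. For a vector valued map $u$, the quantity $|\nabla u|^2$ is the sum over the real components, and likewise $|\Hess u|^2$.

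Let $X$ be an $\RCD(0,\infty)$ space. Then $X$ is a length space, and each $g\in W^{1,2}$ with $|\nabla g|\le L$ has an $L$-Lipschitz representative, which we always choose. In particular $\ker\Delta$ consists of the constants, so that $\sfH_tg\to\int g\,\d\mm$ in $L^2$ as $t\to\infty$. For bounded Borel $g$ we use the pointwise version $\sfH_tg(x)=\int g\,\d\mu_{t,x}$, where $\mu_{t,x}$ is the heat flow issuing from $\delta_x$. It satisfies
\begin{gather}
\Lip(\sfH_tg)\le\Lip(g),\qquad \Lip(\sfH_tg)\le(2t)^{-1/2}\|g\|_\infty,\label{eq:lip}\\
W_\infty(\mu_{t,x},\mu_{t,y})\le\sfd(x,y),\label{eq:winfty}\\
(\sfH_tg(x))^2\le\sfH_t(g^2)(y)\,\exp\big(\sfd^2(x,y)/2t\big).\label{eq:harnack}
\end{gather}
The facts up to \eqref{eq:lip} are in \cite{AGS}, and \eqref{eq:winfty} is due to Savar\'e \cite{Savare}. Inequality \eqref{eq:harnack} is Wang's Harnack inequality, proved in this setting in \cite[Theorem 3.1]{Li}.

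\subsection{Second order calculus}

We need the following results from \cite{Savare} and \cite[Section 3.3]{Gigli}. Every $g\in D(\Delta)$ has a Hessian, whose Hilbert--Schmidt norm satisfies $\|\Hess g\|_{L^2}\le\|\Delta g\|_{L^2}$. If $g,h\in D(\Delta)$ are Lipschitz, then $\la\nabla g,\nabla h\ra\in W^{1,2}$ and
\begin{equation}\label{eq:product}
\big|\nabla\la\nabla g,\nabla h\ra\big|\le|\Hess g|\,|\nabla h|+|\Hess h|\,|\nabla g|.
\end{equation}
A \emph{test function} is a bounded Lipschitz function $g\in D(\Delta)$ with $\Delta g\in W^{1,2}$. A smooth function of finitely many test functions is a test function, and the usual chain rules hold for $\nabla$, $\Delta$ and $\Hess$. On an $\RCD(K,\infty)$ space, every test function satisfies the Bochner inequality
\begin{equation}\label{eq:bochner}
-\int\la\nabla|\nabla g|^2,\nabla\psi\ra\,\d\mm\ge2\int\Big(|\Hess g|^2+\la\nabla g,\nabla\Delta g\ra+K|\nabla g|^2\Big)\psi\,\d\mm
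\end{equation}
for all nonnegative $\psi\in W^{1,2}\cap L^\infty$. We will often use locality: the gradient of a Sobolev function vanishes a.e.\ on each of its level sets.

\subsection{pmG-convergence and concentration}

We take as a definition the following characterization of convergence in Gromov's observable distance; see \cite[Chapter $3\frac12$]{Gromov} and \cite[Chapter 5]{Shioya}.

\begin{definition}[Concentration]\label{def:conc}
The spaces $(X_n,\sfd_n,\mm_n)$ concentrate to $(X,\sfd,\mm)$ if there are Borel maps $p_n:X_n\to X$ and numbers $\kappa_n\to0$ such that $(p_n)_\sharp\mm_n\to\mm$ weakly and the following holds. For each $1$-Lipschitz function $g$ on $X$ there is a $1$-Lipschitz function $g'$ on $X_n$ with
\[
\mm_n\big(\{|g'-g\circ p_n|>\kappa_n\}\big)\le\kappa_n,
\]
and for each such $g'$ there is such a $g$.
\end{definition}

For spaces of unit mass, pmG-convergence gives weak convergence of the measures in a common ambient space \cite[Theorem 3.15]{GMS}. This implies convergence in the box distance, and hence concentration \cite{Shioya}. We therefore state all results for concentration. The limit of $\RCD(0,\infty)$ spaces is again $\RCD(0,\infty)$, by \cite[Theorem 7.2]{GMS} for pmG-convergence and by \cite{OY} for concentration.

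We fix the maps $p_n$. We say that $u_n:X_n\to\R^m$ \emph{converges} to $u:X\to\R^m$ if $u_n-u\circ p_n\to0$ in $\mm_n$-measure. A continuous limit is unique. By the Arzel\`a--Ascoli theorem and the tightness of the measures $(p_n)_\sharp\mm_n$,
\begin{equation}\label{eq:AA}
\begin{gathered}
\text{uniformly bounded $L_n$-Lipschitz functions on $X_n$, with $L_n\to L$,}\\
\text{converge along a subsequence to an $L$-Lipschitz function on $X$.}
\end{gathered}
\end{equation}

\section{A Faber--Krahn inequality for small sets}

\begin{definition}
A space satisfies $\FK(\delta,\lambda)$ if
\[
\int|\nabla g|^2\,\d\mm\ge\lambda\int g^2\,\d\mm\qquad\text{for every }g\in W^{1,2}\text{ with }\mm(\{g\ne0\})\le\delta .
\]
\end{definition}

\subsection{From concentration at one scale to all smaller sets}

The first two steps of the next proof adapt standard arguments from graph theory, namely Cheeger's rounding and the removal of vertices of low degree.

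\begin{proposition}\label{prop:FK}
Let $X$ be an $\RCD(0,\infty)$ space, $0<\delta<1/32$ and $R>0$. Assume that $\sfd(A,B)\le R$ for all Borel sets with $\mm(A)\ge1/2$ and $\mm(B)\ge\delta$. Then $X$ satisfies
\[
\FK\Big(\delta,\ \frac{\log^2(32\delta)}{8R^2}\Big).
\]
\end{proposition}

\begin{proof}
It is enough to consider $g\ge0$ with $\int g^2\,\d\mm=1$ and $\mm(\{g>0\})\le\delta$. Put $\lambda:=\int|\nabla g|^2\,\d\mm>0$. Fix $t>0$, and set
\[
a:=\tfrac14\rme^{-2\lambda t},\qquad \pi(\d x,\d y):=\mm(\d x)\mu_{t,x}(\d y),\qquad J(E):=\pi(E\times E)-2a\,\mm(E).
\]
The measure $\pi$ is symmetric, with both marginals equal to $\mm$.

\noindent{\bf Step 1: a set with $J>0$.} The spectral theorem and Jensen's inequality give $\int g\,\sfH_tg\,\d\mm\ge\rme^{-\lambda t}$. Let $I:=\int\min\{g^2(x),g^2(y)\}\,\d\pi$. The integral of the corresponding maximum is $2-I$, so the Cauchy--Schwarz inequality yields $4a\le I(2-I)$. Hence $I>2a$. Since
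\[
\int_0^\infty J(\{g^2>s\})\,\d s=I-2a,
\]
there is a Borel set $E_0\subset\{g>0\}$ with $J(E_0)>0$.

\noindent{\bf Step 2: a pointwise bound.} Define $E_{j+1}:=\{x\in E_j:\sfH_t\mathbf 1_{E_j}(x)\ge a\}$. Then
\[
\pi(E_j\times E_j)-\pi(E_{j+1}\times E_{j+1})\le2\int_{E_j\setminus E_{j+1}}\sfH_t\mathbf 1_{E_j}\,\d\mm\le2a\,\mm(E_j\setminus E_{j+1}),
\]
so $J(E_j)$ is nondecreasing. Thus $E:=\bigcap_jE_j$ satisfies $J(E)>0$, and in particular it is not empty. By monotone convergence, $\sfH_t\mathbf 1_E\ge a$ at every point of $E$.

\noindent{\bf Step 3: enlargement.} Put $E^0:=E$ and $E^r:=\{\sfd(\cdot,E)<r\}$ for $r>0$. If $x\in E$ and $\sfd(x,y)<r$, then \eqref{eq:winfty} gives $\mu_{t,y}(E^r)\ge\mu_{t,x}(E)$. Therefore $\sfH_t\mathbf 1_{E^r}\ge a$ on $E^r$.

Let $r\ge0$ be the largest number with $\mm(E^r)\le\delta$, and let $h:=\sfH_t\mathbf 1_{E^r}$. As $X$ is a length space, the closure of $E^r$ is $B:=\{\sfd(\cdot,E)\le r\}$. We have $\mm(B)\ge\delta$ by the maximality of $r$, and $h\ge a$ on $B$ by continuity. By Markov's inequality, the set $A:=\{h\le2\delta\}$ has measure at least $1/2$. So $\sfd(A,B)\le R$, and \eqref{eq:harnack} gives $a^2\le2\delta\exp(R^2/2t)$, that is,
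\[
\log\frac1{32\delta}\le4\lambda t+\frac{R^2}{2t}.
\]
For $t=R/\sqrt{8\lambda}$ the right hand side equals $\sqrt{8\lambda}\,R$.
\end{proof}

\subsection{The role of the essential spectrum of the limit}

The first half of the following proof is the classical relation between essential spectrum and volume decay, going back to Brooks \cite{Brooks}.

\begin{proposition}\label{prop:transfer}
Let the $\RCD(0,\infty)$ spaces $X_n$ concentrate to $X$, and let $0<\lambda<\ess(X)$. Then there is $\delta>0$ such that $X_n$ satisfies $\FK(\delta,\lambda/288)$ for all large $n$.
\end{proposition}

\begin{proof}
Choose $\lambda'\in(\lambda,\ess(X))$. The spectral projection $\Pi$ of $-\Delta$ onto $[0,\lambda']$ has finite rank. If $(\phi_j)$ is an orthonormal basis of its range, then
\[
\|\Pi g\|_{L^2}^2\le\|g\|_{L^2}^2\int_{\{g\neq0\}}\sum_j\phi_j^2\,\d\mm,\qquad \int|\nabla g|^2\,\d\mm\ge\lambda'\big(\|g\|_{L^2}^2-\|\Pi g\|_{L^2}^2\big).
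\]
Hence $X$ satisfies $\FK(\delta',\lambda)$ for some $\delta'>0$.

Fix $o\in X$ and put $V(r):=\mm(\{\sfd(o,\cdot)\ge r\})$. For large $r$ we may apply this inequality to $g=\min\{1,\frac12\sqrt\lambda\,(\sfd(o,\cdot)-r)_+\}$. We obtain $V(r+2/\sqrt\lambda)\le V(r)/4$, and so $V(r)=O(2^{-\sqrt\lambda\,r})$. Since $\log2>1/2$, we can fix $r>0$ with
\[
V(r)<\delta:=\tfrac1{32}\rme^{-\sqrt\lambda\,r/2}.
\]
For large $n$ we then have $\mm_n(\{\sfd(o,p_n)\ge r\})+\kappa_n<\delta$ and $2\kappa_n\le r$.

Let $A,B\subset X_n$ have measure at least $\delta$. Let $g$ be the function on $X$ associated with $g':=\sfd_n(\cdot,A)$ by Definition~\ref{def:conc}. Each of $A$ and $B$ contains a point at which $|g'-g(o)|\le r+\kappa_n$. Therefore $\sfd_n(A,B)\le3r$, and Proposition~\ref{prop:FK} applies with $R=3r$.
\end{proof}

\section{Removal of zeros by a truncated harmonic map flow}\label{sec:flow}

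In this section $X$ is a fixed $\RCD(0,\infty)$ space. The letter $C$ denotes universal constants, which may change from line to line.

\subsection{Setting up the flow}

Fix a smooth nondecreasing function $\sigma:[0,\infty)\to(0,\infty)$ which is constant near $0$ and satisfies $\sigma(r)=r$ for $r\ge1/2$. Define
\[
\varphi=(\varphi_1,\varphi_2,\varphi_3):\C\to\R^3,\qquad\varphi(z):=\Big(\frac z{\sigma(|z|)},\ \sigma(|z|)-1\Big).
\]
This is an immersion, whose image is a capped cylinder. The \emph{energy density} of $u:X\to\C$ is
\[
e(u):=\sum_{\alpha=1}^3|\nabla\varphi_\alpha(u)|^2+\varphi_3(u)^2 .
\]
Where $e(u)<1/4$ we have $1/2<|u|<3/2$. Where $|u|>1/2$ we can write locally $u=\rho\,\rme^{i\theta}$, and then
\begin{equation}\label{eq:polar}
e(u)=|\nabla\theta|^2+|\nabla\rho|^2+(\rho-1)^2 .
\end{equation}

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1/16]$ and $\chi=0$ on $[1/8,\infty)$. We consider the equation
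\begin{equation}\label{eq:flow}
\partial_tu=\Delta u+F(u),\qquad F(u):=\chi(e(u))\,u\,\Big(|\nabla\theta|^2-\frac{2i}\rho\la\nabla\rho,\nabla\theta\ra\Big),
\end{equation}
where $F(u)=0$ if $e(u)\ge1/8$. The term $F(u)$ is a smooth function of $u$ and of the Gram matrix $G:=(\la\nabla u^j,\nabla u^k\ra)_{j,k=1,2}$. It vanishes unless $(u,G)$ lies in a fixed compact set. In particular, a.e.\ we have
\begin{equation}\label{eq:Flip}
|F(u)|\le C,\qquad|F(u)-F(w)|\le C\big(|u-w|+|\nabla u-\nabla w|\big).
\end{equation}
By the chain rule, on $\{|u|>1/2\}$ equation \eqref{eq:flow} reads
\begin{equation}\label{eq:flowpolar}
(\partial_t-\Delta)\rho=-(1-\chi(e))\,\rho|\nabla\theta|^2,\qquad(\partial_t-\Delta)\theta=\frac2\rho(1-\chi(e))\la\nabla\rho,\nabla\theta\ra .
\end{equation}

\begin{lemma}[Existence and regularity]\label{le:exist}
There is a universal constant $\Lambda\ge1$ with the following property. For every $u_0:X\to\C$ with $|u_0|\le2$ and $|\nabla u_0|\le1$, equation \eqref{eq:flow} has a solution $u\in C([0,\infty);W^{1,2})$ with $u(0)=u_0$. It satisfies
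\[
|u|\le2,\qquad|\nabla u|\le\Lambda,\qquad \partial_tu,\ \Delta u\in L^2_{\rm loc}((0,\infty);W^{1,2}).
\]
In particular, the components of $u(t)$ are test functions for a.e.\ $t$.
\end{lemma}

\begin{proof}
We have $\|\sfH_tg\|_{W^{1,2}}\le(1+t^{-1/2})\|g\|_{L^2}$. Together with \eqref{eq:Flip}, this shows that
\[
u\mapsto\sfH_tu_0+\int_0^t\sfH_{t-s}F(u(s))\,\d s
\]
is a contraction of $C([0,T];W^{1,2})$ for a universal $T>0$. Iterating, we obtain a global solution. Since $F$ is bounded, maximal $L^2$-regularity for selfadjoint operators gives $\partial_tu,\Delta u\in L^2_{\rm loc}([0,\infty);L^2)$.

For $a\in S^1$, the term $F(u)$ vanishes where $\Re(\bar au)>2$. Testing the equation for $\Re(\bar au)$ with $(\Re(\bar au)-2)_+$ thus gives $|u|\le2$. The gradient bound follows from \eqref{eq:lip} and Duhamel's formula on the interval $[\max\{0,t-1\},t]$.

By \eqref{eq:product} we now have $G\in L^2_{\rm loc}([0,\infty);W^{1,2})$, and the same holds for $F(u)$. A second application of maximal regularity, this time in the Hilbert space $W^{1,2}$, concludes the proof.
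\end{proof}

We denote by $\cL(X)$ the set of $\Lambda$-Lipschitz maps $u:X\to\C$ with $|u|\le2$, endowed with the $L^2$ distance. It is compact, and convergence in $\cL(X)$ is equivalent to uniform convergence on compact sets. The solution above is a continuous curve in $\cL(X)$.

\subsection{The Bochner inequality along the flow}

\begin{proposition}\label{prop:key}
Let $u$ be as in Lemma~\ref{le:exist}, and put $e:=e(u)$. For a.e.\ $t$ and every nonnegative $\psi\in W^{1,2}\cap L^\infty$,
\begin{equation}\label{eq:sub}
\int\psi\,\partial_te\,\d\mm+\int\la\nabla e,\nabla\psi\ra\,\d\mm\le C\int_{\{e>1/16\}}\psi\,\d\mm .
\end{equation}
Moreover, there is a universal constant $C_0>0$ such that the functions $v_\beta:=(e-\beta)_+$, for $0\le\beta\le1/32$, satisfy
\begin{equation}\label{eq:energy}
\frac{\d}{\d t}\int v_\beta^2\,\d\mm+2\int|\nabla v_\beta|^2\,\d\mm\le C_0\int v_{1/32}^2\,\d\mm .
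\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{le:exist}, $e\le C$ and $e(t)\in W^{1,2}$ for a.e.\ $t$. The curve $t\mapsto e(t)\in L^2$ is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$.

\noindent{\bf Step 1: localization in the target.} Cover the disc $\{|z|\le2\}$ by $V_0:=\{|z|<3/5\}$ and by two open annular sectors $V_1,V_2$, whose closures are compact simply connected subsets of $\{|z|>1/2\}$. On $V_0$ put $y:=\varphi$. On $V_1$ and $V_2$ let $y$ be the polar coordinates $(\theta,\rho)$, extended smoothly to $\C$. In each case $y$ is an immersion on $\overline{V_j}$. With $w_a:=y_a(u)$ and $w_0:=\varphi_3(u)$, formula \eqref{eq:polar} gives
\[
e=\sum_{a\ge1}|\nabla w_a|^2+w_0^2\qquad\text{on }\{u\in V_j\}.
\]
Let $(\zeta_j)$ be a smooth partition of unity on the disc, subordinate to this cover. It suffices to prove \eqref{eq:sub} with $\psi\,\zeta_j(u)$ in place of $\psi$. So we fix $j$ and assume that $\psi$ vanishes outside $\{u\in V_j\}$.

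\noindent{\bf Step 2: proof of \eqref{eq:sub}.} By the chain rule, each $R_a:=(\partial_t-\Delta)w_a$ is a smooth function of $(u,G)$. Using \eqref{eq:bochner}, the left hand side of \eqref{eq:sub} is at most $\int\psi\,Q\,\d\mm$, where
\[
Q:=2\sum_{a\ge1}\Big(\la\nabla w_a,\nabla R_a\ra-|\Hess w_a|^2\Big)+2w_0R_0 .
\]

Consider first the set $\{u\in V_j,\ e\le1/16\}$. For $j=0$ it is empty, because $\varphi_3^2\ge4/25$ on $V_0$. For $j=1,2$, all the $R_a$ vanish on it by \eqref{eq:flowpolar}. By locality their gradients vanish a.e.\ on it too. Hence $Q\le0$ a.e.\ on this set.

On the rest of $\{u\in V_j\}$ we use \eqref{eq:product}, the chain rule for the Hessian, and the uniform injectivity of $Dy$. They give
\[
|R_a|\le C,\qquad|\nabla R_a|\le C(1+|\Hess u|)\le C\Big(1+\sum_{b\ge1}|\Hess w_b|\Big).
\]
By Young's inequality $Q\le C$, and \eqref{eq:sub} follows.

\noindent{\bf Step 3: proof of \eqref{eq:energy}.} Take $\psi=2v_\beta$ in \eqref{eq:sub}. Since $v_\beta\le C$, the right hand side is at most $C\,\mm(\{e>1/16\})$. On the set $\{e>1/16\}$ we have $v_{1/32}\ge1/32$, which gives \eqref{eq:energy}.
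\end{proof}

\subsection{Affine maps and the first Betti number}

To a Lipschitz map $f:X\to S^1$ we associate the vector field $\omega_f:=\Im(\bar f\,\nabla f)$. Then $\nabla f=if\omega_f$ and $\omega_{fg}=\omega_f+\omega_g$. The Lipschitz constant of $f$ is $\|\omega_f\|_\infty$, for both the chordal and the arc distance on $S^1$.

Suppose that $f$ is affine of slope $L$. Test $\Delta f=-L^2f$ with $h\bar f$, for $h$ real, bounded and Lipschitz, and separate real and imaginary parts. We get
\begin{equation}\label{eq:affine}
|\omega_f|=L\quad\text{a.e.},\qquad\int\la\omega_f,\nabla h\ra\,\d\mm=0 .
\end{equation}
By truncation, the second identity holds for every Lipschitz $h$. Note also that a nonconstant affine map has zero mean.

Since $X$ is a length space, lifting along rectifiable curves shows that for Lipschitz maps $f,g:X\to S^1$
\begin{equation}\label{eq:lift}
\begin{gathered}
\text{if $f$ and $g$ have the same degree along every closed curve,}\\
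\text{then $g=f\rme^{ih}$ with $h$ real and Lipschitz.}
\end{gathered}
\end{equation}

\begin{lemma}[Maps without zeros]\label{le:straight}
Let $u_0:X\to S^1$ satisfy $|\nabla u_0|^2\le\beta\le1/32$. Then there is a connected subset of $\cL(X)$, consisting of $S^1$-valued maps, which contains $u_0$ and an affine map of slope at most $\sqrt\beta$.
\end{lemma}

\begin{proof}
Let $u$ be the solution of \eqref{eq:flow}. By \eqref{eq:energy} and Gronwall's lemma, $e\le\beta$ for all times. By \eqref{eq:flowpolar}, $\rho$ then solves the heat equation, so $\rho\equiv1$. Hence $e=|\nabla u|^2$ and $\partial_tu=\Delta u+eu$. As $\partial_tu$ is orthogonal to $u$,
\[
\frac\d{\d t}\int e\,\d\mm=-2\int|\partial_tu|^2\,\d\mm .
\]
Let $L^2\le\beta$ be the limit of $\int e(t)\,\d\mm$ as $t\to\infty$.

By \eqref{eq:sub} we have $e(t)\le\sfH_{t-s}e(s)$ for $0<s<t$, and the right hand side tends to $\int e(s)\,\d\mm$ as $t\to\infty$. Letting $s\to\infty$, we see that $\int(e(t)-L^2)_+\,\d\mm\to0$. Since $\int e(t)\,\d\mm\to L^2$ and $e$ is bounded, $e(t)\to L^2$ in $L^2(\mm)$.

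Choose $t_k\to\infty$ such that $\partial_tu(t_k)\to0$ in $L^2(\mm)$ and $u(t_k)\to f$ in $\cL(X)$. Since $\Delta$ is a closed operator, $\Delta f=-L^2f$. The closure of the trajectory is the required set.
\end{proof}

After rescaling the distance, Lemma~\ref{le:straight} applies to any Lipschitz map $g:X\to S^1$. Degrees are constant on the connected set that it provides. By \eqref{eq:lift}, therefore, $g=f\rme^{ih}$ with $f$ affine and $h$ Lipschitz.

If $g$ is a product of two affine maps, then \eqref{eq:affine} gives $\int|\nabla h|^2\,\d\mm=0$, so $g$ is affine. Thus the affine maps form a group. It follows that $\la\omega_f,\omega_{f'}\ra$ is constant for any two affine maps $f,f'$. By \eqref{eq:lift} and \eqref{eq:affine}, a null-homotopic affine map is constant.

\begin{definition}
We denote by $b_1(X)\in\mathbb N\cup\{\infty\}$ the rank of the group of affine maps $X\to S^1$ modulo constants.
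\end{definition}

\begin{remark}
This group embeds in the group $\check H^1(X;\Z)$ of homotopy classes of maps $X\to S^1$. If $X$ is compact, every class has a Lipschitz representative, and the two groups coincide. In particular, for a closed manifold $b_1$ is the usual first Betti number.\fr
\end{remark}

\subsection{A dimension-free $\eps$-regularity theorem}

\begin{theorem}[Removal of zeros]\label{thm:eps}
Let $X$ be an $\RCD(0,\infty)$ space satisfying $\FK(\delta,C_0)$. Let $\beta\ge0$ and $\eps>0$ satisfy $\beta+\eps\le1/32$. Let $u_0:X\to\C$ be such that $|u_0|\le2$, $|\nabla u_0|\le1$ and
\[
\eta:=\int(e(u_0)-\beta)_+^2\,\d\mm<\frac{\delta\eps^2}2 .
\]
Then there are an affine map $f:X\to S^1$ of slope at most $\sqrt{\beta+\eps}$ and a connected set $\cK\subset\cL(X)$ containing $u_0$ and $f$, such that
\begin{equation}\label{eq:K}
\int\big(\tfrac12-|w|\big)_+\,\d\mm\le22\,\eta\qquad\text{for every }w\in\cK .
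\end{equation}
\end{theorem}

\begin{proof}
Let $u$ be the solution of \eqref{eq:flow} starting from $u_0$.

\noindent{\bf Step 1: the bad set stays small.} Let $[0,T)$ be the maximal interval on which $\int v_\beta^2\,\d\mm<\delta\eps^2$. On this interval $\mm(\{v_{\beta+\eps}\ne0\})\le\delta$. Hence $\FK(\delta,C_0)$ and \eqref{eq:energy} give
\[
\frac\d{\d t}\int v_{\beta+\eps}^2\,\d\mm\le-C_0\int v_{\beta+\eps}^2\,\d\mm,\qquad\text{so that}\qquad\int v_{\beta+\eps}^2(t)\,\d\mm\le\eta\,\rme^{-C_0t}.
\]
We insert this bound in \eqref{eq:energy} for $v_\beta$, using $v_{1/32}\le v_{\beta+\eps}$. It follows that $\int v_\beta^2\,\d\mm\le2\eta<\delta\eps^2$ on $[0,T)$. By continuity, $T=\infty$.

Where $|u|<1/2$ we have $v_\beta\ge7/32$, and so $(\frac12-|u|)_+\le11\,v_\beta^2$. Thus \eqref{eq:K} holds on the closure of the trajectory.

\noindent{\bf Step 2: the bad set disappears.} Choose $t_k\to\infty$ with $u(t_k)\to u_\infty$ in $\cL(X)$. Then $\varphi(u(t_k))\to\varphi(u_\infty)$ weakly in $W^{1,2}$. The quantity $\int v_{\beta+\eps}^2\,\d\mm$ is a convex and lower semicontinuous functional of $\varphi(u)\in W^{1,2}$, and it tends to $0$ by Step 1. Therefore $e(u_\infty)\le\beta+\eps$ a.e.

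Since $u_\infty$ is continuous and $\mm$ has full support, $|u_\infty|>1/2$ \emph{everywhere}. By \eqref{eq:polar}, the map $u_\infty/|u_\infty|$ satisfies the assumption of Lemma~\ref{le:straight} with $\beta+\eps$ in place of $\beta$. We take as $\cK$ the union of three connected sets: the closure of the trajectory, the segment from $u_\infty$ to $u_\infty/|u_\infty|$, and the set given by that lemma.
\end{proof}

\section{Stability of affine maps and of the first Betti number}

\subsection{Convergence of affine maps}

\begin{theorem}[Persistence of affine maps]\label{thm:main}
There is a universal constant $c>0$ with the following property. Let the $\RCD(0,\infty)$ spaces $X_n$ concentrate to $X$, and let $f:X\to S^1$ be affine of slope $L$, with
\[
L^2<c\,\ess(X).
\]
Then there are affine maps $f_n:X_n\to S^1$ which converge to $f$ and whose slopes converge to $L$.
\end{theorem}

\begin{proof}
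We may assume that $L>0$.

\noindent{\bf Step 1: initial data.} For $j=0,\dots,3$ let $a_j:=i^j$ and $I_j:=\{a_j\rme^{is}:0<s<\pi\}$. Fix nonnegative functions $\zeta_j\in C_c^\infty(\C)$ such that ${\rm supp}\,\zeta_j\cap S^1\subset I_j$, $\sum_j\zeta_j\le1$ on $\C$, and $\sum_j\zeta_j=1$ near $S^1$.

Let $\tau_j$ be the arc distance between $f$ and $a_j$. It is an $L$-Lipschitz function on $X$, and $f=a_j\rme^{i\tau_j}$ on $\{f\in I_j\}$. By Definition~\ref{def:conc}, there are $L$-Lipschitz functions $\tau_{j,n}$ on $X_n$ converging to $\tau_j$. There are also maps $g_n:X_n\to\C$, with $L$-Lipschitz components, converging to $f$. Put
\[
u_n:=\sum_j\zeta_j(g_n)\,a_j\rme^{i\tau_{j,n}} .
\]
Then $|u_n|\le1$ and $|\nabla u_n|\le C_1L$, with $C_1$ universal.

Outside sets of vanishing measure we have $\sum_j\zeta_j(g_n)=1$ and $\sum_j\nabla(\zeta_j(g_n))=0$. Outside such sets, $a_j\rme^{i\tau_{j,n}}-f\circ p_n$ also tends to $0$ uniformly on $\{g_n\in{\rm supp}\,\zeta_j\}$. Hence $u_n$ converges to $f$, and
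\[
\Big|\nabla u_n-i\,(f\circ p_n)\sum_j\zeta_j(g_n)\nabla\tau_{j,n}\Big|\to0\qquad\text{in }\mm_n\text{-measure}.
\]
The sum has norm at most $L$, and the functions $e(u_n)$ are uniformly bounded. By \eqref{eq:polar}, therefore,
\[
\eta_n:=\int(e(u_n)-L^2)_+^2\,\d\mm_n\to0 .
\]

\noindent{\bf Step 2: deformation.} Set
\[
\ell:=\min\{1/8,\,1/C_1\},\qquad c:=\frac{\ell^2}{288\,C_0}.
\]
The statement is invariant under a simultaneous rescaling of all the distances. We may therefore assume from the start that $L=\ell$, so that $\ess(X)>288\,C_0$. By Proposition~\ref{prop:transfer}, there is $\delta>0$ such that $X_n$ satisfies $\FK(\delta,C_0)$ for all large $n$.

For large $n$ we can then apply Theorem~\ref{thm:eps} to $u_n$, with $\beta:=L^2$ and $\eps:=\eta_n^{1/4}+1/n$. We obtain affine maps $f_n$ of slopes $L_n$, with $\limsup_nL_n\le L$. We also obtain connected sets $\cK_n\subset\cL(X_n)$ which contain $u_n$ and $f_n$ and satisfy \eqref{eq:K} with $\eta=\eta_n$.

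Take any subsequence. By \eqref{eq:AA}, along a further subsequence $L_n\to L'\le L$ and $f_n$ converges to a Lipschitz map $w:X\to S^1$. Applying \eqref{eq:AA} to $\Re(\bar af_n)$ for each $a\in S^1$, we see that $w$ is $L'$-Lipschitz.

\noindent{\bf Step 3: $w$ and $f$ have the same degrees.} Let $\cL'$ be the set of maps $X\to[-2,2]^2\subset\C$ with $\Lambda$-Lipschitz components. By Definition~\ref{def:conc}, each element of $\cL(X_n)$ is at $L^1(\mm_n)$-distance $o(1)$ from some $w'\circ p_n$ with $w'\in\cL'$, and the error is uniform.

The functions $|w'-w''|$ and $(\frac12-|w'|)_+$, for $w',w''\in\cL'$, are uniformly bounded and uniformly Lipschitz. Their integrals with respect to $(p_n)_\sharp\mm_n$ therefore converge uniformly to their integrals with respect to $\mm$.

Since $\cK_n$ is connected, it contains a finite chain from $u_n$ to $f_n$ with steps of size at most $1/n$. Transferring this chain to $X$, we find $w_n^0=f,\ w_n^1,\dots,w_n^{q_n}=w$ in $\cL'$ such that
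\[
\max_j\int|w_n^{j+1}-w_n^j|\,\d\mm\to0,\qquad\max_j\int\big(\tfrac12-|w_n^j|\big)_+\,\d\mm\to0 .
\]
The integrands are uniformly Lipschitz and $\mm$ has full support, so they tend to $0$ uniformly on compact sets. Thus, on any given closed curve and for $n$ large, we have $|w_n^j|\ge1/3$ and $|w_n^{j+1}-w_n^j|<1/3$ for all $j$. All the maps of the chain then have the same winding number along the curve.

\noindent{\bf Step 4: conclusion.} By \eqref{eq:lift}, $w=f\rme^{ih}$ with $h$ Lipschitz. By \eqref{eq:affine},
\[
L^2\ge(L')^2\ge\int|\omega_f+\nabla h|^2\,\d\mm=L^2+\int|\nabla h|^2\,\d\mm .
\]
Hence $L'=L$ and $h$ is constant. As the subsequence was arbitrary, $L_n\to L$ and
\[
\min_{a\in S^1}\int|af_n-f\circ p_n|\,\d\mm_n\to0 .
\]
It remains to multiply each $f_n$ by a minimizing constant.
\end{proof}

\subsection{Limits with discrete spectrum}

If $X$ has discrete spectrum, then $\ess(X)=+\infty$ and Theorem~\ref{thm:main} applies to every affine map. By \cite[Proposition 6.7]{GMS}, this is the case when $X$ is bounded, and more generally when it satisfies a weak logarithmic Sobolev--Talagrand inequality. No such assumption is made on the spaces $X_n$.

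\begin{theorem}[Persistence of flat tori]\label{thm:betti}
Let the $\RCD(0,\infty)$ spaces $X_n$ concentrate to a space $X$ with discrete spectrum. Then
\[
b_1(X)\le\liminf_{n\to\infty}b_1(X_n).
\]
More precisely, let $k\le b_1(X)$ be an integer. For large $n$ there are flat tori $\T_n^k$, converging to a flat $k$-torus, and $1$-Lipschitz measure preserving maps $\Phi_n:X_n\to\T_n^k$ such that
\[
\sfH_t(g\circ\Phi_n)=(\sfH_tg)\circ\Phi_n\qquad\text{for every }g\in L^2(\T_n^k)\text{ and }t\ge0 .
\]
If $X_n$ is a closed manifold with $\Ric\ge0$, then $\Phi_n$ is a Riemannian submersion with parallel differential, and the universal cover of $X_n$ splits off $\R^k$.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_k$ be affine maps on $X$ which are independent modulo constants. Let $A$ be the constant matrix $(\la\omega_{f_i},\omega_{f_j}\ra)_{ij}$. For $\alpha\in\Z^k$, the maps $f^\alpha:=\prod_jf_j^{\alpha_j}$ are orthonormal eigenfunctions, with eigenvalues $\alpha\cdot A\alpha$. If $A$ were singular, infinitely many of these eigenvalues would be at most $1$. Hence $A$ is positive definite.

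Let $f_{j,n}$ and $f_{ij,n}$ be the approximations of $f_j$ and of $f_if_j$ given by Theorem~\ref{thm:main}. The affine maps $f_{i,n}f_{j,n}\overline{f_{ij,n}}$ converge to $1$. For large $n$ they have nonzero mean, and so they are constant. Therefore the slope of $f_{i,n}f_{j,n}$ tends to that of $f_if_j$. By polarization, $A_n:=(\la\omega_{f_{i,n}},\omega_{f_{j,n}}\ra)_{ij}$ converges to $A$. For large $n$ the matrix $A_n$ is thus positive definite, and $b_1(X_n)\ge k$.

Let $\T_n^k$ be $(S^1)^k$ with the flat metric $A_n^{-1}$ and the Haar measure, and put $\Phi_n:=(f_{1,n},\dots,f_{k,n})$. Each character of $\T^k_n$ pulls back to an eigenfunction with the same eigenvalue. It follows that $\Phi_n$ preserves the measure and intertwines the heat flows. It is $1$-Lipschitz because $|\nabla(g\circ\Phi_n)|=|\nabla g|\circ\Phi_n$ for smooth $g$.

On a closed manifold, the fields $\omega_{f_{j,n}}$ are dual to harmonic forms. They are parallel by Bochner's theorem, and the last assertion follows.
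\end{proof}

In particular, the whole spectrum of $\T_n^k$, with its multiplicities, is contained in the spectrum of $X_n$. This may be compared with \cite[Theorem 7.8]{GMS}, which gives convergence of the eigenvalues one at a time.

\begin{corollary}[Limits of positively curved spaces]\label{cor:positive}
Let $X_n$ be $\RCD(K_n,\infty)$ spaces, with $K_n>0$, which concentrate to $X$. Then every nonconstant affine map $X\to S^1$ satisfies $L^2\ge c\,\ess(X)$. In particular, $b_1(X)=0$ if $X$ has discrete spectrum.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to check that an affine map $f$ on $X_n$ has slope $L=0$. From $\Hess|f|^2=0$ we get $\Re(\bar f\Hess f)=-\omega_f\otimes\omega_f$, so that $|\Hess f|^2\ge L^4$. We add up \eqref{eq:bochner} for the two components of $f$, with $\psi=1$. This gives $0\ge L^4-L^4+K_nL^2$.
\end{proof}

\subsection{General flat manifolds}

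A closed flat manifold can have $b_1=0$. We cannot simply pass to a covering torus, because the corresponding coverings of the spaces $X_n$ are not known to exist. Instead we change the target of the flow.

\begin{theorem}\label{thm:flat}
Let $N$ be a closed flat manifold of dimension $k\ge1$. Let the $\RCD(0,\infty)$ spaces $X_n$ concentrate to a space $X$ with discrete spectrum, and let $f:X\to N$ be Lipschitz. Then for large $n$ there are uniformly Lipschitz maps $f_n:X_n\to N$ with the following property: if $w$ is the limit of a subsequence, then $w\circ\gamma$ is freely homotopic to $f\circ\gamma$ for every closed curve $\gamma$ in $X$.

Consequently, $N$ is not a concentration limit of closed manifolds with $\Ric\ge0$ and finite fundamental group. In particular, it is not a limit of closed manifolds with $\Ric>0$.
\end{theorem}

\begin{proof}
In this proof the constants depend on $N$.

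\noindent{\bf Step 1: the target.} The rational Pontryagin classes of $N$ vanish, so $TN^{\oplus q}$ is stably trivial for some $q\ge1$. Embed $N$ in $\R^m$ with $m$ large. The normal bundle is then isomorphic to the sum of $TN^{\oplus(q-1)}$ and a trivial bundle, which is a flat Euclidean bundle.

Identify a bounded tubular neighbourhood $U$ of $N$ with the disc bundle $\{|\nu|<1\}$. Choose a Riemannian metric on $\R^m$ which agrees on $U$ with the flat metric of the bundle. Let $\Gamma_{ij}$ be its Christoffel symbols, and let $\varphi$ be an isometric immersion into a Euclidean space, given by Nash's theorem. Let $W$ be a smooth function on $\R^m$, equal to $|\nu|^2$ on $U':=\{|\nu|\le1/2\}$ and larger than $1/4$ elsewhere. For $u:X\to\R^m$ define
\[
e(u):=\sum_\alpha|\nabla\varphi_\alpha(u)|^2+W(u),\qquad F(u):=\chi(e(u))\sum_{i,j}\Gamma_{ij}(u)\la\nabla u^i,\nabla u^j\ra .
\]

\noindent{\bf Step 2: the flow.} Replace the disc $\{|z|\le2\}$ by a closed ball $B$ containing $U$. Estimates \eqref{eq:Flip} hold, and $F(u)=0$ where $u\notin B$. These are the only properties used in Lemma~\ref{le:exist}, besides the smoothness of $F$.

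In the proof of Proposition~\ref{prop:key}, cover $B$ by $V_0:=\{W>1/8\}$, on which we use $y=\varphi$, and by finitely many charts in $U'$ with Euclidean coordinates $y=(x,\nu)$ for the flat metric. In such a chart $\partial_{ij}y_a=Dy_a\cdot\Gamma_{ij}$, and hence
\[
(\partial_t-\Delta)y_a(u)=(\chi(e)-1)\sum_{i,j}\partial_{ij}y_a(u)\la\nabla u^i,\nabla u^j\ra .
\]
This replaces \eqref{eq:flowpolar}. In these charts $W$ is a sum of squares of coordinates, while on $\{u\in V_0\}$ the function $(\partial_t-\Delta)W(u)$ is bounded. So \eqref{eq:sub} and \eqref{eq:energy} hold with the same proof.

\noindent{\bf Step 3: the maps $f_n$.} After rescaling the spaces, we may assume that $\Lip(f)$ is as small as we wish. Approximating the components of $f$ and projecting onto $B$, we get maps $u_n:X_n\to B$ converging to $f$, with $|\nabla u_n|\le1$ and $e(u_n)\le1/64+W(u_n)$.

By Proposition~\ref{prop:transfer}, the proof of Theorem~\ref{thm:eps} applies with $\beta=\eps=1/64$, up to the construction of $u_\infty$. It gives a map $u_{n,\infty}$ with $e(u_{n,\infty})\le1/32$, which therefore takes all its values in $U'$. It also shows that $\int{\rm dist}(u,U')\,\d\mm_n\to0$, uniformly for $u$ in the closure of the trajectory.

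Let $f_n$ be the projection of $u_{n,\infty}$ to $N$, and join the two maps by contracting the fibres. We now repeat Step 3 of the proof of Theorem~\ref{thm:main}. On a given closed curve $\gamma$ and for large $n$, consecutive maps of the chain are uniformly close to each other and to $U'$. They are thus homotopic in $U$, which retracts onto $N$. This proves the first assertion.

\noindent{\bf Step 4: finite fundamental groups.} Take $X=N$ and $f={\rm id}$, and suppose that the $X_n$ are closed manifolds with finite fundamental group. Since $\pi_1(N)$ has no torsion, the maps $f_n$ lift to uniformly Lipschitz maps $X_n\to\R^k$. By Definition~\ref{def:conc}, these are close in measure to maps $\tilde w_n\circ p_n$, where the $\tilde w_n:N\to\R^k$ are uniformly Lipschitz. Composing with deck transformations, we may assume that the $\tilde w_n$ are uniformly bounded.

A subsequence of the lifts then converges, and its limit is a lift of a limit $w$ of the maps $f_n$. So $w\circ\gamma$ is null-homotopic for every closed curve $\gamma$, and hence so is $\gamma$. This is impossible, since $\pi_1(N)$ is infinite. The last statement follows from Myers' theorem.
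\end{proof}

\section{Sharpness of the assumptions}

In both examples we use the following standard fact. A compact convex domain in a manifold with $\Ric+\Hess V\ge K$, endowed with the normalization of $\rme^{-V}{\rm vol}$, is an $\RCD(K,\infty)$ space.

\begin{example}[The spectral threshold]\label{ex:cigar}
Consider Hamilton's cigar \cite{Hamilton}, that is, the plane with the metric $g=\d\rho^2+\tanh^2\!\rho\,\d\theta^2$. It satisfies
\[
\Ric=\frac2{\cosh^2\rho}\,g,\qquad\Hess\log\cosh\rho=\frac1{\cosh^2\rho}\,g .
\]
Let $X_n$ be the convex disc $\{\rho\le n\}$, with measure proportional to $(\cosh\rho)^{2-1/n}\,{\rm vol}$. It is contractible, and it is $\RCD(K_n,\infty)$ with $K_n=(n\cosh^2n)^{-1}>0$.

Choose base points on the boundary and use the coordinate $s=n-\rho$. Then the spaces $X_n$ pmG-converge to
\[
X=S^1\times\big([0,\infty),\,2\rme^{-2s}\d s\big).
\]
The map $\rme^{i\theta}$ is affine of slope $1$ on $X$, and it is not a limit of affine maps. The essential spectrum of $-\partial_s^2+2\partial_s$ is $[1,\infty)$, so $\ess(X)=1$. Hence Theorem~\ref{thm:main} fails when $L^2=\ess(X)$.

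We also see that $X$ is a limit of positively curved spaces, whereas by Corollary~\ref{cor:positive} its factor $S^1$ is not.\fr
\end{example}

\begin{example}[Almost nonnegative curvature]\label{ex:negative}
Consider the plane with the metric $\d\rho^2+\phi^2(\rho)\,\d\theta^2$, where $\phi$ is smooth and concave, $\phi(\rho)=\rho$ near $0$, and $\phi=1$ on $[2,\infty)$. Let $q$ be a smooth function with $q=0$ on $[0,2]$, $0\le q''\le1$, and $q''=1$ on $[3,\infty)$.

Let $X_n$ be the disc $\{\rho\le n^2\}$, with measure proportional to $\rme^{q(\rho)/n}{\rm vol}$. It is $\RCD(-1/n,\infty)$. The density is nondecreasing in $\rho$, and on $[n^2/2,n^2]$ its logarithmic derivative is at least $n/3$ for large $n$. The measure therefore concentrates at the boundary, and $X_n$ pmG-converges to the unit circle. Since the spaces $X_n$ are contractible, neither Theorem~\ref{thm:main} nor the inequality of Theorem~\ref{thm:betti} extends to curvature bounds $K_n\uparrow0$.\fr
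\end{example}

\end{document}
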